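\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\Gamma}

\title{Matchings in K\"ohler graphs and the existence of symmetric Steiner quadruple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Steiner quadruple system on an abelian group is symmetric if it is invariant under translations and every block is a translate of its negative. The existence problem for such systems is known to reduce to a question from K\"ohler's work of 1979: for which primes $p$ does the K\"ohler graph of $\Z_p$ have a perfect matching? We prove that it has one for every prime $p\equiv1\pmod 4$, and that for $p\equiv3\pmod 4$ it has a matching missing a single vertex. It follows that an abelian group of order $v\geq4$ carries a symmetric Steiner quadruple system if and only if $v$ is even, the group has no element of order $8$, and every odd prime divisor of $v$ is congruent to $1$ modulo $4$. We also obtain an optimal $(2p,4,2)$ optical orthogonal code for every prime $p\geq5$.
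\end{abstract}

\section{Introduction}

A \emph{Steiner quadruple system} of order $v$, or SQS$(v)$, is a family of $4$-subsets of a $v$-set, called \emph{blocks}, such that every $3$-subset lies in exactly one block. A Steiner quadruple system on an abelian group $G$ is \emph{symmetric} if every translate of a block is a block, and every block $B$ satisfies $B=y-B$ for some $y\in G$. Such systems are also called \emph{reversible}, or \emph{S-cyclic} when $G$ is cyclic.

Hanani \cite{hanani} showed that an SQS$(v)$ with $v\geq4$ exists if and only if $v\equiv2,4\pmod 6$. Symmetric systems on cyclic groups go back to Fitting \cite{fitting}. In 1979 K\"ohler \cite{kohler} constructed them from perfect matchings in a graph of maximum degree three, which now carries his name. Piotrowski \cite{piotrowski} reduced the existence problem for cyclic groups to the groups $\Z_{2p}$ with $p$ prime. Munemasa and Sawa \cite{munemasasawa} extended this reduction to abelian groups with a cyclic Sylow $2$-subgroup, and Ji and Lu \cite{jilu} extended it to all abelian groups. The case $\Z_{2p}$ itself remained open. It has mostly been studied through the quotient of the K\"ohler graph of $\Z_p$ by its multipliers, see \cite{bitanetzion,kohler,lujimbo,siemon}. In particular, Siemon \cite{siemon} reduced the case $p\equiv53,77\pmod{120}$ to a number-theoretic conjecture, which he verified for $p<500000$. As far as we know, a symmetric system on $\Z_{2p}$ had been obtained for only finitely many primes $p$.

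In this article we settle the problem for all primes. In Section \ref{sec:matchings} we determine the size of a maximum matching in the K\"ohler graph of $\Z_p$ (Theorems \ref{th:onemodfour} and \ref{th:threemodfour}). We do not pass to the quotient graph. Instead we use that the multipliers preserve the Gallai--Edmonds decomposition. In Section \ref{sec:family} we build the corresponding quadruple systems (Theorem \ref{th:construction}). In Section \ref{sec:orders} we determine all abelian groups that carry a symmetric system (Theorem \ref{th:classification}), and we give an application to optical orthogonal codes (Corollary \ref{cor:ooc}).

\section{Preliminaries}

All graphs in this paper are finite and simple. For disjoint vertex sets $K$ and $L$ we write $e(K)$ for the number of edges inside $K$, $e(K,L)$ for the number of edges between $K$ and $L$, and $\partial(K)$ for the number of edges with exactly one end in $K$. The \emph{deficiency} of a graph is the number of vertices missed by a maximum matching. We need the following part of the Gallai--Edmonds structure theorem.

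\begin{theorem}[{\cite[Section 3.2]{lovaszplummer}}]\label{th:GE}
Let $\G$ be a graph. Let $D$ be the set of vertices missed by at least one maximum matching, let $A$ be the set of vertices outside $D$ with a neighbour in $D$, and let $C$ be the set of remaining vertices. Then
\begin{enumerate}[label=(\roman*)]
\item every component of the subgraph induced on $D$ has an odd number of vertices,
\item the deficiency of $\G$ is $c-|A|$, where $c$ is the number of these components.
\end{enumerate}
\end{theorem}

We call these components the \emph{components of $D$}. By their definition, the sets $D$, $A$ and $C$ are preserved by every automorphism of $\G$. This observation is classical in the study of matchings in vertex-transitive graphs, see \cite{lovaszplummer}.

The reduction mentioned in the introduction reads as follows. It is used only in the proof of Theorem \ref{th:classification}.

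\begin{theorem}[\cite{jilu}]\label{th:reduction}
An abelian group $G$ of order $v\geq4$ carries a symmetric Steiner quadruple system if and only if
\begin{enumerate}[label=(\roman*)]
\item $v\equiv2,4\pmod 6$,
\item no element of $G$ has order divisible by $8$,
\item $\Z_{2p}$ carries a symmetric Steiner quadruple system for every odd prime divisor $p$ of $v$.
\end{enumerate}
\end{theorem}

From now on $p\geq5$ is a prime. We write $M=\F_p^*/\{\pm1\}$ and $m=|M|=\frac{p-1}{2}$, and we denote the class of $a\in\F_p^*$ by $[a]$. Thus $M=\{[1],\dots,[m]\}$.

\begin{definition}
The \emph{K\"ohler graph} $\G_p$ has as vertices the $3$-element subsets of $M$ of the form $\{[a],[b],[a+b]\}$. Two vertices are adjacent if they have exactly two elements in common.
\end{definition}

The third element of a vertex containing $[a]$ and $[b]$ is one of the two distinct classes $[a+b]$ and $[a-b]$. So a pair of classes lies in at most two vertices, and we identify each edge with the pair shared by its ends. The graph $\G_5$ has no vertices and $\G_7$ has one. The next lemma collects the elementary properties of the other K\"ohler graphs. We write $u_a=\{[a],[2a],[3a]\}$.

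\begin{lemma}\label{lem:basic}
Let $p\geq11$.
\begin{enumerate}[label=(\roman*)]
\item Every pair of distinct classes is an edge, except for the pairs $\{[a],[2a]\}$. The only vertex containing $\{[a],[2a]\}$ is $u_a$.
\item The vertices $u_a$, with $[a]\in M$, are distinct and have degree $2$. All other vertices have degree $3$.
\item The vertices containing $[a]$ form a path $P_a$ from $u_a$ to $u_{a/2}$. In order, they are
\begin{equation}\label{eq:path}
\{[a],[ja],[(j+1)a]\},\qquad j=2,\dots,m-1.
\end{equation}
\item The graph $\G_p$ is connected and has $\frac{m(m-2)}{3}$ vertices.
\item The group $M$ acts on $\G_p$ by multiplication. Only the identity fixes both ends of an edge.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $[a]\neq[b]$. One of the classes $[a\pm b]$ belongs to $\{[a],[b]\}$ if and only if $[b]=[2a]$ or $[a]=[2b]$. Since $[3a]\notin\{[a],[2a]\}$, we obtain (i).

As $p\geq11$, neither $[3]$ nor $[3/2]$ belongs to $\{[2],[1/2]\}$. So $\{[a],[2a]\}$ is the only pair in $u_a$ that is not an edge. This pair determines $[a]$, because $[4]\neq[1]$. Together with (i) this gives (ii).

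For (iii) we may take $a=1$. If $2\leq j<k\leq m$, then $[k]=[j\pm1]$ holds only for $k=j+1$. So the vertices containing $[1]$ are those in \eqref{eq:path}, and two of them are adjacent exactly when they are consecutive. The last one is $u_{1/2}$, since $[m]=[1/2]$ and $[m-1]=[3/2]$.

By (i), any two of the paths $P_a$ have a common vertex. There are $m$ such paths, each has $m-2$ vertices, and every vertex lies on three of them. This proves (iv).

Finally, an element of $M$ fixing both ends of an edge fixes the class that belongs to the first end but not to the second. Hence it is the identity.
\end{proof}

We call the index $j$ in \eqref{eq:path} the \emph{position} of that vertex on $P_a$. The edge $\{[a],[b]\}$ lies on exactly two of these paths, namely $P_a$ and $P_b$. The vertex $u_a$ is an end of exactly two of them, namely $P_a$ and $P_{2a}$. In the quotient graph the paths correspond to the runs of consecutive residues studied by Siemon \cite{siemon}.

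\section{Maximum matchings in K\"ohler graphs}\label{sec:matchings}

We first prove a counting result for arbitrary vertex sets, from which we derive strong restrictions on the Gallai--Edmonds decomposition.

Let $p\geq11$ and let $K$ be a set of vertices of $\G_p$. We write $t(K)$ for the number of vertices in $K$ that have degree $2$ in $\G_p$, and $U(K)\subseteq M$ for the union of the members of $K$. A \emph{segment} of $K$ is a maximal run of consecutive vertices of a path $P_a$ that all lie in $K$. Segments on different paths count as different. We denote the number of segments of $K$ by $s(K)$.

\begin{lemma}\label{lem:segments}
If $p\geq11$ and $K$ is a non-empty set of vertices of $\G_p$, then
\[
s(K)=\partial(K)+t(K)=3|K|-2e(K)\qquad\text{and}\qquad s(K)\geq|U(K)|\geq3.
\]
\end{lemma}
\begin{proof}
On each of its two sides, a segment is terminated either by an edge leaving $K$ or by an end of its path. An edge leaving $K$ terminates one segment on each of the two paths through it. A vertex of degree $2$ in $K$ is an end of two paths. Hence $2s(K)=2\partial(K)+2t(K)$. Summing the degrees over $K$ gives $3|K|-t(K)=2e(K)+\partial(K)$, which is the second equality. Finally, $P_a$ contains a segment of $K$ for every $[a]\in U(K)$.
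\end{proof}

\begin{proposition}\label{prop:structure}
Let $p\geq11$ and suppose that $\G_p$ has deficiency $d>0$. Let $D$, $A$ and $C$ be as in Theorem \ref{th:GE}. Then $C$ is empty, $A$ contains no edge, and all vertices of degree $2$ lie in $D$. Moreover,
\begin{equation}\label{eq:deficiency}
3d=m-\sum_K\bigl(s(K)-3\bigr),
\end{equation}
where $K$ runs over the components of $D$.
\end{proposition}
\begin{proof}
Every edge leaving a component of $D$ ends in $A$. Summing the degrees over $A$ and using Lemma \ref{lem:segments}, we get
\[
3|A|-t(A)=2e(A)+e(A,C)+\sum_K s(K)-t(D).
\]
By Theorem \ref{th:GE} this can be written as
\begin{equation}\label{eq:count}
3d=t(D)-t(A)-2e(A)-e(A,C)-\sum_K\bigl(s(K)-3\bigr).
\end{equation}
All subtracted terms are non-negative by Lemma \ref{lem:segments}, so $t(D)>0$. The vertices of degree $2$ form a single orbit under $M$, and $M$ preserves $D$, $A$ and $C$. Therefore $t(D)=m$ and $t(A)=0$.

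By Lemma \ref{lem:basic}(v), the stabiliser in $M$ of an edge has order at most $2$. So if $A$ contains an edge, then $2e(A)\geq m$. No element of $M$ interchanges the ends of an edge between $A$ and $C$, so such an edge has trivial stabiliser. So if there is one, then $e(A,C)\geq m$. In either case \eqref{eq:count} would give $d\leq0$. Hence $e(A)=e(A,C)=0$, and \eqref{eq:deficiency} follows. Now no edge leaves $C$. Since $\G_p$ is connected and $D$ is non-empty, $C$ is empty.
\end{proof}

We can now answer the question about perfect matchings.

\begin{theorem}\label{th:onemodfour}
If $p\equiv1\pmod4$, then $\G_p$ has a perfect matching.
\end{theorem}
\begin{proof}
There is nothing to prove for $p=5$. Let $p\geq13$ and suppose that $\G_p$ has no perfect matching. Choose $\iota\in\F_p$ with $\iota^2=-1$. Multiplication by $[\iota]$ is an involution of $M$ without fixed points. So it fixes no $3$-subset of $M$, and hence no vertex of $\G_p$.

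Since $p\neq5$, we have $[\iota]\notin\{[2],[1/2]\}$, and so $\{[1],[\iota]\}$ is an edge. This edge is fixed by $[\iota]$, which must interchange its two ends. These ends therefore lie in the same one of the sets $D$, $A$ and $C$. By Proposition \ref{prop:structure} they lie in $D$, and thus in one component $K$ of $D$. Then $[\iota]$ maps $K$ to itself without fixing a vertex. So $|K|$ is even, contradicting Theorem \ref{th:GE}.
\end{proof}

If $p\equiv3\pmod4$, then $M$ has odd order and no edge is reversed by a multiplier. In this case we use the parities of the positions instead.

\begin{theorem}\label{th:threemodfour}
If $p\geq7$ and $p\equiv3\pmod4$, then $\G_p$ has deficiency $1$.
\end{theorem}
\begin{proof}
This is clear for $p=7$, so let $p\geq11$. As $m$ is odd, $\G_p$ has an odd number of vertices, and its deficiency $d$ is odd. Suppose that $d\geq3$.

We first describe the components of $D$. Let $K$ be one with $|K|>1$, let $H$ be its stabiliser in $M$, and put $h=|H|$. The group $H$ permutes the paths $P_a$ freely, and hence also the segments of $K$. So $h$ divides $s(K)$. By Lemma \ref{lem:segments}, $s(K)$ is odd and $s(K)\geq|U(K)|\geq4$. The orbit of $K$ consists of $m/h$ components, so \eqref{eq:deficiency} gives
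\begin{equation}\label{eq:orbit}
\frac mh\bigl(s(K)-3\bigr)\leq m-3d.
\end{equation}
In particular $s(K)<h+3$. If $s(K)\geq3h$, this would force $h=1$ and $s(K)=3$, which is impossible. Hence $s(K)=h$, and \eqref{eq:orbit} gives $h\leq m/d\leq m/3$. Since $U(K)$ is a union of cosets of $H$ and $|U(K)|\leq s(K)$, we conclude that
\begin{enumerate}[label=(\alph*)]
\item $U(K)$ is a single coset of $H$, and $|H|\leq m/3$,
\item every path $P_a$ contains at most one segment of $K$.
\end{enumerate}
Moreover, $H$ permutes the $h$ segments of $K$ transitively. So each of them has $3|K|/h$ vertices, which is an odd number. The segments of a component with one vertex also have an odd number of vertices.

Now follow a path $P_a$. By Proposition \ref{prop:structure} it starts in $D$, at position $2$, and it consists of segments of components of $D$ separated by single vertices of $A$. All these segments have an odd number of vertices. Therefore a vertex of $A$ has an odd position on each of the three paths through it.

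Consider a vertex $\{[1],[x],[x+1]\}$, where $1\leq x\leq p-1$, and let $x'$ be the inverse of $x$ modulo $p$ in the same range. The position of this vertex on $P_1$ is $x$ or $p-1-x$, so it has the parity of $x$. Its position on $P_x$ is the position of $\{[1],[x'],[x'+1]\}$ on $P_1$, which has the parity of $x'$. So if $x$ and $x'$ have opposite parities, then the vertex lies in $D$. We choose mutually inverse residues $j$ and $j'$ of opposite parities as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
 & $j$ & $j'$ & $j'-j+4$\\\hline
$p\equiv11\pmod{12}$ & $3$ & $(p+1)/3$ & $(p+4)/3$\\
$p\equiv19\pmod{24}$ & $4$ & $(p+1)/4$ & $(p+1)/4$\\
$p\equiv7\pmod{24}$ & $12$ & $(5p+1)/12$ & $(5p-95)/12$
\end{tabular}
\end{center}
In each case $3\leq j<j'\leq m-1$, where we use that $p\geq31$ in the last row. The ends of the edge $\{[1],[j]\}$ correspond to $x=j$ and $x=p-j$, with inverses $j'$ and $p-j'$. So both ends lie in $D$, and the edge lies in a component $K$ of $D$ with $|K|>1$.

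Since $[1]\in U(K)$, property (a) gives $U(K)=H$. In particular $[j]\in H$. Multiplying by $[j]^{-1}=[j']$, we see that $K$ also contains the edge $\{[1],[j']\}$. By (b), $K$ contains all vertices of $P_1$ in positions $j-1,\dots,j'$. Hence $H$ contains the $j'-j+4$ distinct classes
\[
[1],\ [j-1],\ [j],\ \dots,\ [j'+1].
\]
By the table this number exceeds $m/3=(p-1)/6$, contradicting (a), unless $p=31$. For $p=31$ we would have $H=\{[1],[11],[12],[13],[14]\}$. But in that case the only subgroup of $M$ of order $5$ is generated by $[2]$. This contradiction shows that $d=1$.
\end{proof}

\begin{remark}
We do not claim that the matchings above are invariant under $M$. In particular, the proofs do not use or establish Siemon's conjecture, which concerns the quotient graph. For $p\equiv1\pmod{12}$ there is no $M$-invariant perfect matching at all. Indeed, if $\omega\in\F_p^*$ has order $3$, then $[\omega]$ fixes the vertex $\{[1],[\omega],[\omega^2]\}$ and permutes its three edges cyclically.
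\end{remark}

\section{An infinite family of symmetric quadruple systems}\label{sec:family}

The passage from matchings to quadruple systems is due to K\"ohler \cite{kohler}, see also \cite{munemasasawa,piotrowski}. We describe it here, with a proof, in a form that applies to any matching. We identify $\Z_{2p}$ with $\F_p\times\Z_2$ and write $x_i$ for $(x,i)$. The two sets $\F_p\times\{i\}$ are called \emph{layers}. A \emph{progression} is a triple $\{(x-a)_i,x_i,(x+a)_i\}$ with $a\neq0$. Its middle term is unique, since $p\neq3$.

\begin{definition}
Let $F$ be a matching of $\G_p$. The family $\mathcal B(F)$ consists of the following blocks, where $x\in\F_p$, $a,b\in\F_p^*$ and $i\in\Z_2$:
\begin{enumerate}[label=(\Roman*)]
\item $\{(x-a)_i,\ x_i,\ (x+a)_i,\ x_{i+1}\}$,
\item $\{(x-a)_0,\ (x+a)_0,\ (x-b)_1,\ (x+b)_1\}$ with $[a]\neq[b]$,
\item $\{x_i,\ (x+a)_i,\ (x+b)_i,\ (x+a+b)_i\}$ with $\{[a],[b]\}\in F$.
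\end{enumerate}
\end{definition}

\begin{theorem}\label{th:construction}
Let $F$ be a matching of $\G_p$ that misses $d$ vertices.
\begin{enumerate}[label=(\roman*)]
\item The family $\mathcal B(F)$ is invariant under translations. Every block is a translate of its negative, and no block is fixed by a non-zero translation.
\item Exactly $4pd$ triples lie in no block, and every other triple lies in exactly one block.
\end{enumerate}
In particular, $\Z_{2p}$ carries a symmetric Steiner quadruple system for every prime $p\equiv1\pmod4$.
\end{theorem}
\begin{proof}
Invariance under translations is clear. A block $B$ of type (I) or (II) equals $(2x)_0-B$, and a block $B$ of type (III) equals $(2x+a+b)_0-B$. A non-zero translation fixing a block has order dividing $4$, so it is the translation by $0_1$. But no block has the same set of first coordinates in both layers. This proves (i).

For (ii), first consider a triple $\{y_i,z_i,w_{i+1}\}$. It lies in no block of type (III). A block of type (I) containing it must have $x=w$. Such a block exists if and only if $w\in\{y,z,\frac{y+z}2\}$, and then it is unique. A block of type (II) containing it must have $x=\frac{y+z}{2}$. Such a block exists if and only if $w\notin\{y,z,\frac{y+z}2\}$, and then it is unique. So the triple lies in exactly one block.

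Next consider a triple $T$ inside one layer, and let $\Delta(T)\subseteq M$ be the set of classes of its differences. If $T$ is a progression, then $|\Delta(T)|=2$. Otherwise $\Delta(T)$ is a vertex of $\G_p$. If $T$ lies in a block of type (III), then $\Delta(T)$ is $\{[a],[b],[a+b]\}$ or $\{[a],[b],[a-b]\}$, so it is an end of the corresponding edge of $F$. It follows that a progression lies in exactly one block, which has type (I).

Suppose that $T$ is not a progression. Then it lies in no block of type (I) or (II), and if $F$ misses $\Delta(T)$, it lies in no block at all. Otherwise let $\{[a],[b]\}$ be the edge of $F$ at $\Delta(T)$. Exactly one point $x_i$ of $T$ has differences of classes $[a]$ and $[b]$ with the other two. Choosing the signs of $a$ and $b$ suitably, we have $T=\{x_i,(x+a)_i,(x+b)_i\}$, and $T\cup\{(x+a+b)_i\}$ is a block. Any block containing $T$ is a parallelogram with sides of classes $[a]$ and $[b]$, in which the fourth point is opposite to $x_i$. So this block is unique.

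Finally, a vertex $\{[a],[b],[a-b]\}$ equals $\Delta(T)$ for exactly $4p$ triples $T$, namely the translates of $\{0_0,a_0,b_0\}$ and of its negative. This proves (ii). The last statement now follows from Theorem \ref{th:onemodfour}.
\end{proof}

\begin{example}
Let $p=13$, and write $abc$ for $\{[a],[b],[c]\}$. The graph $\G_{13}$ consists of the vertices $134$ and $256$, joined by three paths whose inner vertices are $123,235$ and $145,156$ and $346,246$, respectively. The edges $\{[1],[3]\}$, $\{[2],[5]\}$, $\{[1],[5]\}$ and $\{[4],[6]\}$ form a perfect matching. They give the base blocks
\[
\{0,1,3,4\},\qquad\{0,2,5,7\},\qquad\{0,1,5,6\},\qquad\{0,4,6,10\}
\]
in one layer. Together with $6$ orbits of type (I) and $15$ orbits of type (II), we obtain the $25\cdot26=650$ blocks of a symmetric SQS$(26)$.
\end{example}

\section{Discussion of the orders}\label{sec:orders}

Theorem \ref{th:construction} gives a symmetric system on $\Z_{2p}$ whenever $p\equiv1\pmod4$. In Section \ref{ssec:groups} we recall why this congruence is necessary, and we deduce the classification for all abelian groups. In Section \ref{ssec:ooc} we show that both congruence classes give optimal codes.

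\subsection{The admissible groups}\label{ssec:groups}

The following necessary condition is known, see \cite{piotrowski}. We include its short proof.

\begin{proposition}\label{prop:necessary}
If $p\geq5$ and $\Z_{2p}$ carries a symmetric Steiner quadruple system, then $p\equiv1\pmod4$.
\end{proposition}
\begin{proof}
Each reflection $z\mapsto y-z$ maps every block to one of its translates, so it is an automorphism of the system. A progression with middle term $x_0$ is preserved by the reflection with $y=(2x)_0$. This reflection must fix the fourth point of the block through the progression, so that point is $x_1$. Hence a block inside the layer $\F_p\times\{0\}$ contains no progression.

Now let $T$ be a triple in this layer that is not a progression, and let $B$ be the block through $T$. Some reflection preserves $B$. It cannot interchange the layers, since $B$ has at least three points in one of them. If the fourth point of $B$ were in the other layer, the reflection would preserve $T$, and $T$ would be a progression. So $B$ lies inside the layer.

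The blocks inside the layer therefore partition the
\[
\binom p3-\binom p2=\frac{p(p-1)(p-5)}{6}
\]
triples in it that are not progressions into sets of four. Thus $8$ divides $(p-1)(p-5)$, which means that $p\equiv1\pmod4$.
\end{proof}

We can now state the main result of this paper.

\begin{theorem}\label{th:classification}
An abelian group $G$ of order $v\geq4$ carries a symmetric Steiner quadruple system if and only if $v$ is even, $G$ has no element of order $8$, and every odd prime divisor of $v$ is congruent to $1$ modulo $4$.
\end{theorem}
\begin{proof}
Condition (i) of Theorem \ref{th:reduction} says that $v$ is even and not divisible by $3$. Condition (ii) says that $G$ has no element of order $8$. By Theorem \ref{th:construction} and Proposition \ref{prop:necessary}, a prime $p\geq5$ satisfies the requirement in condition (iii) if and only if $p\equiv1\pmod4$.
\end{proof}

\begin{corollary}\label{cor:cyclic}
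An S-cyclic SQS$(v)$ with $v\geq4$ exists if and only if $v=2n$ or $v=4n$, where every prime divisor of $n$ is congruent to $1$ modulo $4$.
\end{corollary}

\subsection{Optimal optical orthogonal codes}\label{ssec:ooc}

A \emph{$(v,4,2)$ optical orthogonal code} \cite{chung} of size $N$ is a family of $4$-subsets $B_1,\dots,B_N$ of $\Z_v$ such that $|B_k\cap(B_l+x)|\leq2$ unless $k=l$ and $x=0$. The translates of these sets cover $4vN$ distinct triples, so
\begin{equation}\label{eq:bound}
N\leq\left\lfloor\frac{(v-1)(v-2)}{24}\right\rfloor.
\end{equation}
We refer to \cite{chucolbourn} for small lengths and to \cite{fengchangji} for recursive constructions.

\begin{corollary}\label{cor:ooc}
For every prime $p\geq5$ there is a $(2p,4,2)$ optical orthogonal code attaining the bound \eqref{eq:bound}.
\end{corollary}
\begin{proof}
By Theorems \ref{th:onemodfour} and \ref{th:threemodfour}, the graph $\G_p$ has a matching $F$ that misses $d\leq1$ vertices. Put $v=2p$ and choose one block from each translation orbit of $\mathcal B(F)$. By Theorem \ref{th:construction} these blocks form a code, of size
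\[
\frac1{4v}\left(\binom v3-2vd\right)=\frac{(v-1)(v-2)}{24}-\frac d2.
\]
This number is an integer and $d\leq1$, so it equals the right-hand side of \eqref{eq:bound}.
\end{proof}

\end{document}
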